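\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\proofname}{\underline{Proof}}
\newcommand{\sect}[1]{\par\bigskip\textbf{#1.}\ }
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{Complete and compact symplectic manifolds\\ with Ricci type curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a symplectic connection of Ricci type on a compact manifold of dimension at least $4$ is locally symmetric: it is either flat or the Levi-Civita connection of a pseudo-K\"ahler metric of constant holomorphic sectional curvature. Nothing is assumed about the fundamental group, homogeneity or completeness. We also classify the geodesically complete, simply connected manifolds of Ricci type. They are all obtained by reduction from a quadric or its universal cover, and we determine exactly which quadrics occur.
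\end{abstract}

{\small\emph{Key-words}: symplectic connections, Ricci type curvature, Marsden-Weinstein reduction, symmetric spaces

\emph{MSC 2020}: 53C05, 53D20, 53C24, 53C35}

\sect{1} Throughout, $(M,\omega)$ is a smooth connected symplectic manifold without boundary, of dimension $2n\geq4$, and $\nabla$ is a torsion free connection with $\nabla\omega=0$. Its curvature $R$ is the sum of a term built from the Ricci tensor and of a trace free term $W$ \cite{V}. One says that $\nabla$ is of Ricci type if $W=0$. Equivalently,
\begin{equation}\label{curv}
\begin{split}
R(X,Y)Z={}&\omega(Y,Z)BX-\omega(X,Z)BY-2\omega(X,Y)BZ\\
&+\omega(Z,BY)X-\omega(Z,BX)Y
\end{split}
\end{equation}
for a section $B$ of $\mathfrak{sp}(TM)$, which is then a constant multiple of the Ricci endomorphism.

In \cite{BC} Baguis and Cahen obtained such connections by reducing the quadric defined by an element $A$ of $\mathfrak{sp}(n+1,\R)$, under the hypothesis that the reduced space is a manifold. They showed that the result is locally symmetric exactly when $A^2=\lambda\,\Id$, in which case one recovers the symmetric spaces of \cite{CGR}. Cahen, Gutt and Schwachh\"ofer \cite{CGS} then proved that every connection of Ricci type is locally of this form. On compact manifolds, local symmetry was known under additional hypotheses. It holds if $M$ is simply connected, in which case $M=\mathbf P_n(\C)$ \cite[Theorem D]{CS}; if the structure is homogeneous and of dimension $4$ \cite{CGHR1}; and along analytic deformations of the standard flat torus \cite{CGHR2}.

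In this paper we settle the two global questions raised by the construction. First we determine the elements $A$ which belong to complete manifolds. This classifies the geodesically complete, simply connected manifolds of Ricci type, most of which are not symmetric (Theorem \ref{complete}). Then we prove our main result: \emph{on any compact manifold, a connection of Ricci type is flat or pseudo-K\"ahler of constant holomorphic sectional curvature} (Theorem \ref{compact}). In particular every connection of Ricci type on a torus is flat.

Analogous rigidity theorems are due to Bourgeois and Cahen \cite{BoC} for preferred connections on compact surfaces, and to Bryant \cite{Br} for compact Bochner-K\"ahler manifolds. Here no positive definite metric is given. We use the maximum principle for a family of functions attached to $A$, and a cohomological argument for the nilpotent elements $A$ which escape it.

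\sect{2} Let $\nabla$ be of Ricci type. By \cite{CGHR1} and \cite[Lemma 2.1]{CGS}, there exist a vector field $U$ and a function $\varphi$, both unique, such that
\begin{equation}\label{struct}
\begin{gathered}
(\nabla_YB)Z=-\omega(U,Z)Y-\omega(Y,Z)U,\\
\nabla_YU=B^2Y-\varphi Y,\qquad d\varphi(Y)=2\omega(U,BY).
\end{gathered}
\end{equation}
In the notation of \cite{CGS}, $B=-\rho/(2n+2)$, $U=-u/c$ and $\varphi=f/c$, where $c=(2n+2)(2n+1)$. The last equation is stated there as the constancy of $\tr B^2+2\varphi$.

We use the induction of \cite{CGS} in the language of vector bundles, as in \cite{ES}. Let
$$\V=TM\oplus\R x\oplus\R y$$
be the sum of $TM$ and of a trivial plane bundle with frame $x,y$. Extend $\omega$ to a symplectic form $\sigma$ on $\V$ by requiring that $\sigma(x,y)=1$ and that $x,y$ be orthogonal to $TM$. Define an endomorphism $A$ and a connection $D$ on $\V$ by
\begin{align}
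Ax&=y,& Ay&=U+\varphi x,& AZ&=BZ+\omega(U,Z)x,\label{defA}\\
D_Yx&=Y,& D_Yy&=AY,& D_YZ&=\nabla_YZ-\omega(Z,BY)x-\omega(Y,Z)y,\label{defD}
\end{align}
where $Y,Z$ are vector fields. One checks directly that $D\sigma=0$ and that
$$Q(v,w)=\sigma(v,Aw)$$
is symmetric, so that $A\in\mathfrak{sp}(\V)$. We write $Q(v)$ for $Q(v,v)$. Note that $Q(x)=1$ and $Q(x,Y)=0$.

\begin{lemma}[\cite{CGS}]\label{tractor}
The endomorphism $A$ is parallel, and the curvature of $D$ is $-2\omega\otimes A$.
\end{lemma}

\begin{proof}
We have $(D_YA)x=0$ and
\begin{align*}
(D_YA)Z&=(\nabla_YB)Z+\omega(U,Z)Y+\omega(Y,Z)U+\omega(\nabla_YU-B^2Y+\varphi Y,Z)x,\\
(D_YA)y&=\nabla_YU-B^2Y+\varphi Y+\big(d\varphi(Y)-2\omega(U,BY)\big)x.
\end{align*}
Thus $DA=0$ is equivalent to \eqref{struct}.

The endomorphism $R^D(X,Y)+2\omega(X,Y)A$ kills $x$, because $D_XY-D_YX-[X,Y]=-2\omega(X,Y)y$. It commutes with $A$, so it kills $y$. It belongs to $\mathfrak{sp}(\V)$, so it preserves $TM$. Finally the $TM$ component of $R^D(X,Y)Z$ is
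$$R(X,Y)Z-\omega(Z,BY)X-\omega(Y,Z)BX+\omega(Z,BX)Y+\omega(X,Z)BY,$$
and this is $-2\omega(X,Y)BZ$ by \eqref{curv}.
\end{proof}

The values of $A$ therefore define a single non-zero adjoint orbit in $\mathfrak{sp}(n+1,\R)$, which we call the \emph{invariant} of $(M,\omega,\nabla)$. Along a geodesic $\gamma$ we have
\begin{equation}\label{geod}
D_{\dot\gamma}x=\dot\gamma,\qquad D_{\dot\gamma}\dot\gamma=-Q(\dot\gamma)x,
\end{equation}
and $Q(\dot\gamma)$ is constant since $Q(x,\dot\gamma)=0$.

\medskip
We now recall the reduction. Let $(V,\sigma)$ be a symplectic vector space of dimension $2n+2$, let $A\in\mathfrak{sp}(V)$, and define $Q$ as above. Suppose that the positive index of inertia $\nu$ of $Q$ is not zero. The quadric
$$\Sigma=\{z\in V\mid Q(z)=1\}\simeq\mathbf S^{\nu-1}\times\R^{2n+2-\nu}$$
carries the flow $\psi_t=e^{tA}$ and the horizontal spaces $H_z=\mathrm{span}(z,Az)^{\perp}$, where $\perp$ refers to $\sigma$. Let $\Sigma'$ be a connected covering of a component of $\Sigma$. Suppose that the orbits of the lifted flow are the fibres of a surjective submersion $\Sigma'\to M$, and denote horizontal lifts by a bar. Put $\omega(Y,Z)=\sigma(\bar Y,\bar Z)$, and let $\overline{\nabla_YZ}$ be the $H_z$ component of the ordinary derivative of $\bar Z$ along $\bar Y$. By the local computation of \cite[Lemma 6 and Theorem 7]{BC}, $\nabla$ is symplectic and satisfies \eqref{curv}, where $\overline{BZ}$ is the $H_z$ component of $A\bar Z$. We call $M$ a \emph{reduced space} of $A$.

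\begin{lemma}\label{reduced}
A reduced space of $A$ is geodesically complete, and its invariant is the orbit of $A$.
\end{lemma}

\begin{proof}
For $z\in\Sigma$ and $v\in H_z$, let $c=c_{z,v}\colon\R\to V$ be the solution of
\begin{equation}\label{conic}
\ddot c=-Q(v)c,\qquad c(0)=z,\qquad \dot c(0)=v.
\end{equation}
Then $c=f_1z+f_2v$ with $f_1^2+Q(v)f_2^2=1$. Since $Q(z,v)=\sigma(z,v)=0$, we get $Q(c)=1$ and $\sigma(c,\dot c)=0$. So $c$ is a horizontal curve in $\Sigma$, and $\ddot c$ has no horizontal component. Its lifts to $\Sigma'$ project to geodesics defined on $\R$, and every initial velocity is obtained in this way.

The splitting $V=H_z\oplus\R z\oplus\R Az$ identifies sections of $\V$ with equivariant maps $\Sigma'\to V$. Under this identification $A$ has the form \eqref{defA} for some $U$ and $\varphi$, and differentiation along horizontal lifts has the form \eqref{defD}. Since $A$ is constant, the first computation in Lemma \ref{tractor} gives \eqref{struct}. Hence $U$ and $\varphi$ are those of $\nabla$.
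\end{proof}

\sect{3} We determine which elements $A$ have a reduced space. Write $V=V^-\oplus V^0\oplus V^+$ according to the sign of the real part of the eigenvalues of $A$. Let $A_s,A_n\in\mathfrak{sp}(V^0)$ be the semisimple and nilpotent parts of $A|_{V^0}$, and put
$$K=\sum_{j\geq0}\im A_n^{\,j}\cap\ker A_n^{\,j+1}\subset V^0 .$$
Take a basis of $V^0$ made of Jordan chains $e_1,\,e_2=A_ne_1,\dots,e_m=A_ne_{m-1}$, with $A_ne_m=0$. Then $K$ is spanned by the $e_i$ with $2i\geq m+1$.

\begin{lemma}\label{proper}
The action $\psi_t$ of $\R$ on $\Sigma$ is proper if and only if $Q\leq0$ on $K$.
\end{lemma}

\begin{proof}
Let $SL(2,\R)$ act on $V^0$, irreducibly on each chain, in such a way that $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ acts as $e^{tA_n}$ and $d_t=\mathrm{diag}(1/t,t)$ multiplies $e_i$ by $t^{m+1-2i}$. Matrix multiplication gives
\begin{equation}\label{bruhat}
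e^{tA_n}=u_t\,w\,d_t\,u_t,\qquad u_t=\begin{pmatrix}1&0\\1/t&1\end{pmatrix},\quad w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Note that $u_t\to\Id$ as $t\to+\infty$, and that $e^{tA_s}$ is bounded for $t\in\R$. The action fails to be proper exactly when there are $t_k\to+\infty$ and $z_k\to z$ in $\Sigma$ such that $e^{t_kA}z_k$ is bounded.

Suppose that such sequences exist. The $V^+$ component of $z$ vanishes, and $V^-$ is orthogonal to $V^-\oplus V^0$. So the $V^0$ component $z^0$ satisfies $Q(z^0)=1$. By \eqref{bruhat}, $d_{t_k}u_{t_k}z_k^0$ is bounded. Hence $z^0=\lim u_{t_k}z^0_k$ lies in $K$.

Conversely let $z\in K$ with $Q(z)=1$, and put $z_k=u_k^{-1}z$. Then $z_k\to z$, and $e^{kA}z_k=e^{kA_s}u_kwd_kz$ is bounded. It remains to divide $z_k$ by $Q(z_k)^{1/2}$, which tends to $1$.
\end{proof}

We call $A$ \emph{admissible} if $\nu\geq1$ and one of the three following cases occurs. We denote by $\widetilde\Sigma$ the universal cover of a component of $\Sigma$ (for $\nu=1$ the two components are exchanged by $-\Id$), and by $M_A$ the orbit space of the lifted flow.

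\medskip
\textsl{Case 1.} $Q\leq0$ on $K$.

Then $\R$ acts properly, hence freely, on $\Sigma$ and on $\widetilde\Sigma$.

\medskip
In the two other cases $V$ is the $\sigma$-orthogonal direct sum of two $A$-invariant subspaces $V_1$ and $V_2$, with
\begin{equation}\label{split}
Q \text{ positive definite on } V_1,\qquad A^2|_{V_1}=-a^2\,\Id\quad(a>0),\qquad Q\leq0\text{ on }V_2.
\end{equation}
We identify $V_1$ with $\C^p$ by means of $A/a$ and $Q$. The map $(v_1,v_2)\mapsto(v_1/|v_1|,v_2)$ is a diffeomorphism of $\Sigma$ onto $\mathbf S^{2p-1}\times V_2$, and it turns the flow into $(e^{iat},e^{tA})$.

\medskip
\textsl{Case 2.} Condition \eqref{split} holds with $p=1$.

Then $\widetilde\Sigma=\R\times V_2$, the flow translates the first factor, and $M_A\simeq\R^{2n}$.

\medskip
\textsl{Case 3.} Condition \eqref{split} holds with $p\geq2$, and $\exp(2\pi A/a)=\Id$.

Then the flow is a free circle action on $\widetilde\Sigma=\Sigma$, and $M_A$ is a vector bundle over $\mathbf P_{p-1}(\C)$ with fibre $V_2$.

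\medskip
The cases exclude each other, since \eqref{split} implies $V_1\subset K$ and $\nu=2p$. In each of them $\widetilde\Sigma\to M_A$ is a principal bundle with connected fibre. So $M_A$ is a simply connected reduced space of $A$.

\begin{lemma}\label{index}
If $Q$ takes a positive value on $K$, then $\nu\geq2$. If moreover $\nu=2$, then $A$ is in Case 2.
\end{lemma}

\begin{proof}
The space $K$ is stable under $A_s$ and $A_n$. We claim that $\sigma(K,A_nK)=0$. The form $\sigma(v,A_nv')$ is symmetric, so it suffices to take $v$ and $v'$ in the summands of $K$ of indices $j\leq l$. Then $v\in\ker A_n^{l+1}$ and $A_nv'\in\im A_n^{l+1}$, and these two subspaces are orthogonal. It follows that
$$Q(K,A_nK)=0,\qquad Q(v)=\sigma(v,A_sv)\quad(v\in K).$$
The eigenspaces of $A_s^2$ are $Q$-orthogonal, so there is $v\in K$ with $Q(v)>0$ and $A_s^2v=-a^2v$, $a\geq0$. As $A_sv\neq0$ and $A_s$ is semisimple, $a>0$. Since $A_s$ is skew for $Q$, the form $Q$ is positive definite on the plane $V_1=\mathrm{span}(v,A_sv)$. Thus $\nu\geq2$.

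If $\nu=2$, then $Q\leq0$ on the $Q$-orthogonal complement $V_2$ of $V_1$. The vector $A_nv$ lies in $V_2$ and is $Q$-null. By the Cauchy-Schwarz inequality it is $Q$-orthogonal to $V_2$, hence to $V$; that is, $AA_nv=0$. But $A$ is invertible on $\ker(A_s^2+a^2)$, so $A_nv=0$. Hence $A=A_s$ on $V_1$, and $V_2$ is the $\sigma$-orthogonal of $AV_1=V_1$. This is \eqref{split}.
\end{proof}

Now let $(M,\omega,\nabla)$ be simply connected and of Ricci type, and take for $(V,\sigma,A)$ the fibre of $\V$ at a base point. By Lemma \ref{tractor} and the Ambrose-Singer theorem, the holonomy group of $D$ is $T=\{e^{tA}\mid t\in\R\}$. As a Lie group it is $\R$ or a circle. The parallel transports $\xi\colon V\to\V_q$ $(q\in M)$ form a connected principal $T$-bundle $N$ over $M$ \cite[Chapter II, \S\S7--8]{KN}. Following \cite{CGS} and \cite[Theorem B]{CS}, consider
$$F\colon N\to\Sigma,\qquad F(\xi)=\xi^{-1}x.$$
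We have $F(\xi e^{-tA})=\psi_tF(\xi)$. Since $D_Yx=Y$, the differential of $F$ sends the horizontal lift of $Y$ at $\xi$ to $\xi^{-1}Y\in H_{F(\xi)}$. So $F$ is an equivariant local diffeomorphism.

\begin{lemma}\label{cover}
If $\nabla$ is geodesically complete, then $F$ is a covering of a component of $\Sigma$, and $M=N/T$ is the corresponding reduced space.
\end{lemma}

\begin{proof}
For $z\in\Sigma$ define $\epsilon_z\colon\R\times H_z\to\Sigma$ by $\epsilon_z(t,v)=\psi_t(c_{z,v}(1))$. Its differential at the origin is the isomorphism $(t,v)\mapsto tAz+v$. Apply the inverse function theorem with $z$ as a parameter. Every point of $\Sigma$ then has a connected open neighbourhood $\Omega$ such that, for each $z\in\Omega$, the map $\epsilon_z$ has a smooth right inverse defined on $\Omega$ and sending $z$ to the origin.

Let $F(\xi)=z\in\Omega$. For $v\in H_z$, let $\xi_v$ be obtained by transporting $\xi$ for unit time along the geodesic with initial velocity $\xi v$. Comparing \eqref{geod} and \eqref{conic}, we find
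$$F(\xi_ve^{-tA})=\epsilon_z(t,v).$$
Hence through every point of $F^{-1}(\Omega)$ there passes a smooth section of $F$ over $\Omega$. As $F$ is a local diffeomorphism, two such sections are equal or have disjoint images. So $\Omega$ is either evenly covered or disjoint from $F(N)$, which proves the first assertion.

The horizontal lift of a vector field $Z$ corresponds to the map $\xi\mapsto\xi^{-1}Z$. Its derivative along the lift of $Y$ is $\xi^{-1}D_YZ$, whose horizontal component is $\xi^{-1}\nabla_YZ$. Since $\xi$ is symplectic, the reduced structure is $(\omega,\nabla)$.
\end{proof}

\begin{theorem}\label{complete}
The map $A\mapsto M_A$ induces a bijection from the adjoint orbits of admissible elements of $\mathfrak{sp}(n+1,\R)$ onto the isomorphism classes of geodesically complete, simply connected manifolds $(M,\omega,\nabla)$ of Ricci type and of dimension $2n$.
\end{theorem}

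\begin{proof}
By Lemma \ref{reduced} the map is well defined and injective. Let $M$ be complete and simply connected, and keep the notation above. We first show that $A$ is admissible.

If $A$ is not in Case 1 or 2, then $\nu\geq3$ by Lemma \ref{index}. So $\Sigma$ is simply connected, $F$ is a diffeomorphism, and $T$ acts freely and properly on $\Sigma$. By Lemma \ref{proper}, $T$ is not isomorphic to $\R$. Let $2\pi/a$ be the least positive period of $e^{tA}$. Then $A$ is semisimple, and $V$ is the orthogonal sum of the spaces $V(m)=\ker(A^2+m^2a^2)$, $m=0,1,2,\dots$

On $V(0)$ the form $Q$ vanishes. For $m\geq2$ the non-trivial element $\exp(2\pi A/(ma))$ of $T$ fixes $V(m)$ pointwise. So $V(m)$ does not meet $\Sigma$, which means that $Q\leq0$ on $V(m)$. On $V(1)$ the form $Q$ is Hermitian for the complex structure $A/a$. Take for $V_1$ a maximal positive definite complex subspace of $V(1)$, and for $V_2$ its orthogonal in $V$. This puts $A$ in Case 3.

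Finally the equivariant covering $\widetilde\Sigma\to N$ induces a symplectic and affine local diffeomorphism $M_A\to M$. Since $M_A$ is complete, this map is a covering: the argument of Lemma \ref{cover} applies, with the exponential maps in place of the $\epsilon_z$. As $M$ is simply connected, it is an isomorphism.
\end{proof}

\textbf{Remark.} By \cite[Theorem 8]{BC}, $M_A$ is locally symmetric only when $A^2=\lambda\,\Id$. Each of the three cases contains non-symmetric spaces. Case 1 contains every $A$ with $\nu\geq1$ which has no non-zero purely imaginary eigenvalue. In Case 2 the frequencies of $A$ on $V_2$ are arbitrary. In Case 3 the choice $A|_{V_2}=0$, $V_2\neq0$ gives a non-symmetric structure on $\mathbf P_{p-1}(\C)\times\R^{2n+2-2p}$.

\sect{4} We turn to compact manifolds. Their connections are not known to be complete, so we work directly with the bundle $\V$. Let $S$ be a polynomial in $A^2$ with constant real coefficients. It is parallel and satisfies $\sigma(Sv,w)=\sigma(v,Sw)$. The form
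$$Q_S(v,w)=\sigma(v,SAw)$$
is symmetric and parallel, its radical is $\ker SA$, and $A$ is skew for it. Put
$$h_S=Q_S(x,x),\qquad Z_S=Sx-h_Sx.$$
Since $\sigma(Sx,x)=0$ and $\sigma(Sx,y)=h_S$, the section $Z_S$ is a vector field on $M$.

\begin{lemma}\label{functions}
\begin{enumerate}
\item[(i)] $Z_Sh_S=2(h_{S^2}-h_S^2)$.
\item[(ii)] The divergence of $Z_S$ with respect to $\omega^n$ is $\tr S-(2n+2)h_S$.
\item[(iii)] At a point where $h_S$ and $dh_S$ vanish, one has $SAx=SAy=0$, and the Hessian of $h_S$ is the restriction of $2Q_S$ to $TM$. In particular $h_S\equiv0$ implies $SA=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $dh_S(Y)=2Q_S(Y,x)$, which gives (i). Next, $\nabla_YZ_S$ is the $TM$ component of
\begin{equation}\label{DZ}
D_YZ_S=SY-h_SY-dh_S(Y)x.
\end{equation}
The coefficient of $x$ in $Sx$ and that of $y$ in $Sy$ are both equal to $h_S$. So the $TM$ block of $S$ has trace $\tr S-2h_S$, and (ii) follows.

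One always has $Q_S(y,x)=Q_S(Ax,x)=0$. At a point as in (iii), $x$ is therefore in the radical of $Q_S$, and so is $y=Ax$. At that point
$$Y(Zh_S)=2Q_S(Z,Y)+2Q_S(D_YZ,x)=2Q_S(Z,Y).$$
If $h_S\equiv0$, these facts give $Q_S=0$.
\end{proof}

\begin{lemma}\label{one}
If $M$ is compact, then $A^2$ has a single eigenvalue $\lambda$, and $\lambda$ is real and $\leq0$.
\end{lemma}

\begin{proof}
\textsl{Step 1: the eigenvalues of $A$ are purely imaginary.} The eigenvalues with positive real part define a parallel real subbundle $\V^+$. The line bundle $(\det\V^+)^{\otimes2}$ is trivial and has curvature $-4\tr(A|_{\V^+})\,\omega$. Since $\omega$ is not exact, $\V^+=0$. The spectrum of $A$ is symmetric about $0$, whence the claim.

Suppose from now on that $A^2$ has at least two eigenvalues.

\smallskip
\textsl{Step 2: $Q$ is positive semidefinite.} Let $P$ be the projector onto a generalized eigenspace of $A^2$. It is a real polynomial in $A^2$, and $0<\tr P<2n+2$. By Lemma \ref{functions}(i), $Z_Ph_P=2h_P(1-h_P)$, so the minimum of $h_P$ is $0$ or $1$. By (ii), the mean value of $h_P$ is $\tr P/(2n+2)<1$. So the minimum is $0$. By (iii), $Q_P\geq0$ on the whole fibre of $\V$ at a minimum point. Since $Q_P$ is parallel, this holds everywhere. Summing over all the projectors $P$ we get $Q\geq0$.

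\smallskip
\textsl{Step 3: $A$ is invertible.} Otherwise let $P$ be the projector for the eigenvalue $0$, and let $\mathcal G=\ker PA$, a parallel subbundle. The set $C=\{h_P=0\}$ is compact, and it is not empty by Step 2. As $Q_P\geq0$, it is the zero set of the section $PAx$ of $\im PA$. On $C$ we have $x,y\in\mathcal G$, so the derivative $Y\mapsto PAY$ of this section is surjective. Thus $C$ is a submanifold without boundary, and
\begin{equation}\label{GC}
\mathcal G|_C=TC\oplus\R x\oplus\R y.
\end{equation}
Since $D$ preserves $\mathcal G$, the connection $\nabla$ restricts to a torsion free connection on $C$.

The bundles $\V$ and $\V/\mathcal G$ have parallel densities, defined by $\sigma$ and $Q_P$. Hence $\mathcal G$ has one as well. By \eqref{defD}, the diagonal blocks of $D$ in the splitting \eqref{GC} are $\nabla$ and two trivial connections. So $C$ has a $\nabla$-parallel positive density.

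Along $C$ the field $Z_P=Px$ lies in $\mathcal G\cap TM=TC$. By \eqref{DZ}, its divergence on $C$ is the trace of the $TC$ block of $P|_{\mathcal G}$, namely
$$\tr(P|_{\mathcal G})-2h_P=\dim\ker A>0.$$
This is impossible on a compact manifold.

\smallskip
\textsl{Step 4.} The form $Q$ is now positive definite. It restricts to a Riemannian metric on $M$, for which the geodesics of $\nabla$ have constant speed by \eqref{geod}. Since $M$ is compact, $\nabla$ is complete. By Theorem \ref{complete}, applied to the universal cover, $A$ is admissible. Being skew for $Q$, it is semisimple with imaginary spectrum. So $K=V$, and Case 1 is excluded. Thus \eqref{split} holds, necessarily with $V_2=0$. Then $A^2=-a^2\,\Id$, contrary to our assumption.
\end{proof}

The nilpotent case requires another argument. Showing that an invariant volume form is exact is a classical way to exclude compact quotients of homogeneous spaces \cite{KO,BL,Mo}, and Step 1 above follows an idea of \cite{BL}. The next lemma is an obstruction of the same kind which needs no homogeneity.

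\begin{lemma}\label{cohom}
Let $\F$ be a real vector bundle over $M$ with a connection $D$ of curvature $-2\omega\otimes A$, where $A\neq0$ is parallel and $A^2=0$. Let $\ell$ be the rank of $\ker A/\im A$.
\begin{enumerate}
\item[(i)] The form $\omega^{\ell+1}$ is exact.
\item[(ii)] If $\F$ has a parallel symplectic form $\sigma$ and $A\in\mathfrak{sp}(\F)$, then $\ell$ is even and $\omega^{\ell/2+1}$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose subbundles $G$ and $L$ such that $\ker A=L\oplus\im A$ and $\F=G\oplus\ker A$. Then $A$ maps $G$ isomorphically onto $\im A$. Since $\ker A$ is parallel, for sections $v$ of $G$ and $l$ of $L$ we can write
$$Dv=D^Gv+\alpha v+A\tau v,\qquad Dl=D^Ll+A\beta l,\qquad D(Av)=AD^Gv.$$
Here $D^G$ and $D^L$ are connections, and $\alpha,\beta,\tau$ are $1$-forms with values in $\mathrm{Hom}(G,L)$, $\mathrm{Hom}(L,G)$ and $\mathrm{End}\,G$. Block by block, the curvature hypothesis says that $D^G$ and $D^L$ are flat and that
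$$d\alpha=0,\qquad d\beta=0,\qquad d\tau+\beta\wedge\alpha=-2\omega\otimes\Id_G,$$
where $d$ is the exterior derivative with flat coefficients. Thus $\theta=\beta\wedge\alpha$ is closed, and
\begin{equation}\label{class}
[\theta]=-2[\omega\otimes\Id_G]\quad\text{in }H^2(M;\mathrm{End}\,G).
\end{equation}

(i) Let $k=\ell+1$. We take $k$-th powers, using the exterior product on forms and the tensor product on coefficients. Then
$$[\theta^{\otimes k}]=(-2)^k[\omega^k\otimes\Id]\quad\text{in }H^{2k}(M;\mathrm{End}(G^{\otimes k})),$$
and $\theta^{\otimes k}=\pm\beta^{\otimes k}\wedge\alpha^{\otimes k}$. Because $1$-forms anticommute, the $k$-form $\alpha^{\otimes k}(v^{\otimes k})=(\alpha v)^{\otimes k}$ takes its values in $\Lambda^kL=0$. So $\theta^{\otimes k}\circ s=0$, where $s$ is the parallel projector onto the symmetric tensors. Composing with $s$ and taking the trace, we get $(\tr s)[\omega^k]=0$. Since $G\neq0$, we have $\tr s>0$.

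(ii) Now $\ker A=(\im A)^\perp$. So $L$ is symplectic, and we may choose $G$ inside $L^\perp$. The form $Q(v,v')=\sigma(v,Av')$ is non-degenerate and $D^G$-parallel on $G\simeq\F/\ker A$. Differentiating $\sigma(v,l)=0$ gives $Q(v,\beta l)=-\sigma(\alpha v,l)$. Hence
$$Q(v,\theta(X,Y)v)=-2\eta_v(X,Y),\qquad\text{where}\quad\eta_v(X,Y)=\sigma(\alpha(X)v,\alpha(Y)v).$$
We view $\eta$ as a $2$-form with values in the flat bundle of quadratic polynomials on $G$. It is closed, and $[\eta]=[\omega\otimes Q]$ by \eqref{class}.

Let $k=\ell/2+1$. Each $\eta_v$ is a pull-back of $\sigma|_L$, so $\eta_v^k=0$. Multiplying the coefficients as polynomials, we obtain
$$[\omega^k\otimes Q^k]=[\eta^k]=0\quad\text{in }H^{2k}(M;\mathrm{Sym}^{2k}G^*).$$
The fibrewise Laplacian $\Delta$ of $Q$ is parallel, and $\Delta Q^j=2j(2j-2+\rank G)Q^{j-1}$. So $\Delta^kQ^k$ is a non-zero constant. Applying $\Delta^k$ gives $[\omega^k]=0$.
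\end{proof}

\begin{theorem}\label{compact}
Let $\nabla$ be a symplectic connection of Ricci type on a compact connected symplectic manifold $(M,\omega)$ of dimension $2n\geq4$. Then $\nabla$ is locally symmetric. More precisely, one of the following holds.
\begin{enumerate}
\item[(a)] $A$ has rank $1$, and $\nabla$ is flat.
\item[(b)] $A^2=-a^2\,\Id$ with $a>0$. Then $J=B/a$ is a parallel complex structure, and $\nabla$ is the Levi-Civita connection of the pseudo-K\"ahler metric $g=\omega(\cdot,J\cdot)$, which has constant holomorphic sectional curvature $4a$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{one}, $S_0=A^2-\lambda\,\Id$ is nilpotent for some $\lambda\leq0$. Suppose that $h_{S_0}\not\equiv0$, and let $S=S_0^k$ with $k\geq1$ maximal such that $h_S\not\equiv0$. Then $h_{S^2}=0$, so $Z_Sh_S=-2h_S^2$. Thus $h_S$ vanishes both at its maximum and at its minimum, a contradiction. Hence $h_{S_0}\equiv0$, and Lemma \ref{functions}(iii) gives
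$$A(A^2-\lambda\,\Id)=0.$$

Suppose that $\lambda=-a^2<0$. Then $A$ is invertible, so $A^2=-a^2\,\Id$. By \eqref{defA}, $U=0$ and $B^2=-a^2\,\Id$. By \eqref{struct}, $B$ is parallel, and hence so are $J$, $g$ and $R$. Formula \eqref{curv} gives $R(X,JX)JX=4a\,g(X,X)X$. This is (b).

Suppose that $\lambda=0$, so that $A^3=0$. Let $m_j$ be the number of Jordan blocks of $A$ of size $j$, so that $m_1+2m_2+3m_3=2n+2$. If $m_3>0$, then $A$ induces on $\F=\V/\ker A$ a non-zero parallel endomorphism of square zero, for which $\ell=m_2\leq n-1$. By Lemma \ref{cohom}(i), $\omega^n$ is exact, which is impossible. Hence $A^2=0$.

Now Lemma \ref{cohom}(ii) applies to $\F=\V$, with $\ell=2n+2-2m_2$. It shows that $\omega^{n+2-m_2}$ is exact, and therefore $m_2=1$. So $A$ has rank $1$ and $\im A=\R y$. By \eqref{defA}, $B=0$. This is (a).
\end{proof}

Conversely, flat symplectic connections and pseudo-K\"ahler metrics of constant holomorphic sectional curvature satisfy \eqref{curv}. If the metric $g$ in (b) is positive definite, then $M=\mathbf P_n(\C)$. If it is negative definite, then $(M,-g)$ is a quotient of complex hyperbolic space. Indefinite metrics also occur, from dimension $6$ on, because the spaces $SU(2,2m)/U(1,2m)$ have compact quotients (see \cite{KY}).

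\begin{corollary}
A connection of Ricci type on a compact manifold $M$ of dimension $2n\geq4$ is flat if and only if the real Pontryagin class $p_1(M)$ vanishes. If it is not flat, then $\chi(M)\neq0$. In particular, for any symplectic form on the torus $T^{2n}$, all connections of Ricci type are flat.
\end{corollary}

\begin{proof}
Flatness implies $p_1(M)=0$. In case (b), $A/a$ makes $\V$ a complex vector bundle, the sum of $(TM,J)$ and of a trivial line bundle. Its curvature is $-2ia\,\omega\otimes\Id$. With $\kappa=a[\omega]/\pi$, the total real Chern class of $M$ is therefore
\begin{equation}\label{chern}
c(M)=(1+\kappa)^{n+1}.
\end{equation}
Hence $p_1(M)=(n+1)\kappa^2$ and $c_n(M)=(n+1)\kappa^n$, and neither class is zero.
\end{proof}

\begin{corollary}
A compact four-dimensional manifold of Ricci type is flat, or is $\mathbf P_2(\C)$, or is a quotient of the complex hyperbolic plane. In the last two cases $\nabla$ is the standard Levi-Civita connection.
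\end{corollary}

\begin{proof}
We must exclude a metric $g$ of signature $(2,2)$ in case (b); compare the classification of holomorphic projective structures in \cite{KOc}. For such a metric, $\omega^2$ is negative for the complex orientation. So $\chi(M)<0$ by \eqref{chern}. By the Enriques-Kodaira classification, a compact complex surface with negative Euler characteristic is obtained from a ruled surface by blowing up points \cite[Chapter VI, \S1]{BHPV}. Thus $M$ contains a smooth rational curve $\Phi$ with trivial normal bundle, and $\V|_\Phi$ has degree $2$. But $\Phi$ is simply connected and the curvature of $D$ is scalar, so the holonomy of $\V|_\Phi$ is scalar. Hence $\V|_\Phi$ is the sum of three isomorphic line bundles, and its degree is divisible by $3$. This is a contradiction.
\end{proof}

\textbf{Remark.} Rankin and Terek \cite{RT} have recently shown that a symplectic connection with $\nabla W=0$ is locally symmetric or of Ricci type. With Theorem \ref{compact}, their result implies that $\nabla W=0$ is equivalent to $\nabla R=0$ on compact manifolds of dimension at least $4$.

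\sect{5} Compactness cannot be replaced by completeness in Theorem \ref{compact}, as Theorem \ref{complete} shows. Nor can manifolds be replaced by orbifolds: a positive definite $Q$ with commensurable but unequal frequencies gives a non-symmetric connection on a weighted projective space \cite{CS}.

What remains open in the compact case concerns only locally symmetric spaces. We do not decide whether the manifolds of Theorem \ref{compact} are complete; in case (a) this is an instance of the Markus conjecture. Nor do we determine all the signatures which occur in case (b); see \cite{KMT} for recent obstructions to compact quotients. Finally, the other special symplectic connections of \cite{CS} are also governed by a parallel element of a simple Lie algebra, and it is natural to ask whether the method used here applies to them.

\end{document}
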